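\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\prob}{\mathrm{P}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{\bf Age-Dependent Speciation Produces the\\ Critical Beta-Splitting Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Real phylogenies are more lopsided than neutral branching models predict. Their shapes are well fitted by Aldous's $\beta=-1$ splitting law, which is defined by a formula and not by a mechanism. We study the age model of Keller-Schmidt et al., in which the parent of each new species is chosen with probability inversely proportional to its age. We prove that, in a large sparse sample of species, the shapes of clades of every fixed size converge to exactly the $\beta=-1$ law. We also determine the limiting shape of large clades when the weights are $(\mathrm{age})^{-\alpha}$, for all $0\le\alpha<3/2$. The Yule law appears at both ends of this range, and $\beta=-1$ is the most unbalanced member of the family on four species. Finally we prove the predicted $\log^2 n$ growth of mean depth, with constant $9/(2\pi^2)$. The methods are a renewal equation for ancestral lineages, estimates on their intersections, and moments.
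\end{abstract}

\section{Introduction}
\subsection{The wider question}
Aldous and Popovic \cite{AP} proposed conditioned critical branching as a null model for macroevolution. One of their motivating questions was how real phylogenies depart systematically from such a model, and what the departures mean biologically.

The best documented departure concerns shape. In the null model a clade of $k$ species splits into subclades of sizes $i$ and $k-i$ with $i$ uniform. Published trees are much less even. Aldous \cite{A01}, and Blum and Fran\c{c}ois \cite{BF} on a larger scale, found a good fit to
\begin{equation}\label{q}
q(k,i)=\frac{k}{2h_{k-1}}\,\frac1{i(k-i)},\qquad 1\le i<k,\qquad h_j=\sum_{l=1}^j\frac1l .
\end{equation}
This is the case $\beta=-1$ of the beta-splitting family \cite{A96}, now called \emph{critical beta-splitting}. Under (\ref{q}) the smaller subclade has median size about $k^{1/2}$. The puzzle posed in \cite{A01} is that no simple stochastic model of evolution predicted this pattern. We show that a very simple model, already in the literature, predicts it exactly in the limit.

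\subsection{Earlier models}
\paragraph{Neutral models.}
The Yule process, the coalescent and the model of \cite{AP} all give the uniform split, which we call the \emph{Yule law}. Lambert and Stadler \cite{LS} showed that this persists when rates depend on time and on species numbers, and even when extinction depends on age.

\paragraph{Splitting models.}
The tree defined by (\ref{q}) now has a detailed theory \cite{AJ2,AJ3,AJL,APit}. This includes a growth algorithm, but one that may insert new leaves on interior edges, so it is not a speciation process. Forward constructions of related families \cite{BF,SV} take beta-distributed fractions as their input.

\paragraph{Age-dependent models.}
Numerical studies \cite{Jones,Hagen} show that speciation rates depending on species age can give realistic imbalance. The closest work to ours is that of Keller-Schmidt, Tu\u{g}rul, Egu\'iluz, Hern\'andez-Garc\'ia and Klemm \cite{KS}. They introduced the model studied here, with weights $(\mathrm{age})^{-\alpha}$. By simulation and a heuristic argument they found that mean depth grows as $\log^2 n$ when $\alpha=1$, in agreement with two databases of real trees.

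\paragraph{Why return to the age model?}
In \cite{KS} the age model and (\ref{q}) are treated as competitors with similar depth scaling. We find that the first converges to the second. The age model with $\alpha=1$ has no free parameter, no inherited trait and no built-in splitting rule, and it was chosen for reasons independent of our result.

\subsection{Outline of results}
The basic model is the following; Section \ref{sec:model} gives a more general version.
\begin{quote}
Species arise one at a time. Each new species branches from an existing one, chosen with probability proportional to $1/\mathrm{age}$. Age is counted in speciation events.
\end{quote}
Our main results are these.
\begin{itemize}
\item Sample $m$ of the first $n$ species, where $m\to\infty$ and $m\log^2m=o(n)$. For each $k\ge2$, the number of $k$-species clades in the sampled tree, divided by $m$, converges in probability to
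\[\frac{6}{\pi^2}\,\frac{h_{k-1}}{k(k-1)},\]
and the empirical distribution of their shapes converges to the $\beta=-1$ law (Theorem \ref{thm:local}). These are exactly the limiting clade statistics of the critical beta-splitting tree. We also find the dates of the clades. The conclusion holds for all weights asymptotic to $1/\mathrm{age}$.
\item For every exponent $0\le\alpha<3/2$ we find the limit law of the tree on $k$ species from one large clade (Theorem \ref{thm:shape}). It is the $\beta=-1$ law at $\alpha=1$, and every other exponent gives a strictly more balanced tree on four species (Corollary \ref{cor:four}).
\item For $\alpha=1$ the mean depth of the complete tree is asymptotic to $\frac{9}{2\pi^2}\log^2n$ (Theorem \ref{thm:depth}).
\end{itemize}
The model has no background extinction, and the first result requires a sparse sample. Section \ref{sec:final} discusses both points.

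\section{Model and notation}\label{sec:model}
Fix positive weights with
\[ b(j)\sim j^{-\alpha}\quad(j\to\infty),\qquad 0\le\alpha<3/2 .\]
Species are numbered $1,\dots,n$ in order of birth. The parents $p(u)$, $u\ge2$, are independent, with
\[\prob(p(u)=s)=P(u,s):=\frac{b(u-s)}{Z_u}\quad(1\le s<u),\qquad Z_u=\sum_{j<u}b(j).\]
The model of \cite{KS} is the case $b(j)=j^{-\alpha}$. To draw the phylogeny, give each species a line from its birth to the present, and let each daughter branch from its parent's line at birth.

The \emph{lineage} of $u$ is the Markov chain $u,p(u),p(p(u)),\dots,1$. If it contains $s$ we say that $u$ \emph{descends from} $s$ and write $s\preceq u$. Set
\[a(u,s)=\prob(s\preceq u),\qquad W_s=n^{-1}\#\{u\le n:s\preceq u\}.\]
When $b(j)=1/j$ a lineage is precisely the harmonic descent chain of \cite{AJL}. That chain also describes the clade sizes along a path in the tree (\ref{q}), which is a first hint of the connection.

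Let $\xi_1,\xi_2,\dots$ be independent uniform species, independent of the parents. A finite set $A$ of labels determines the \emph{cladogram} of $(\xi_i)_{i\in A}$. This is a rooted binary tree with leaf set $A$, without edge lengths or planar order. If a species is drawn several times, its copies split off in order of label at the very end of its line.

The \emph{crown} of $A$ is the largest $s$ from which all these $\xi_i$ descend. If $|A|\ge2$, the crown $s$ divides $A$ into at least two \emph{blocks}: one for each daughter of $s$ with sampled descendants, and a singleton for each $i$ with $\xi_i=s$. The cladogram of $A$ consists of the cladograms of the blocks, attached along the line of $s$ in order of birth.

Under (\ref{q}), with uniformly assigned labels, a given split into sets of sizes $i$ and $k-i$ has probability $(i-1)!(k-i-1)!/((k-1)!\,h_{k-1})$. So the $\beta=-1$ law on $k$-leaf cladograms is
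\begin{equation}\label{Q}
Q_k(\tau)=\frac1{(k-1)!}\prod_{w\in\tau}\frac1{h_{|w|-1}} ,
\end{equation}
where $w$ runs over branchpoints and $|w|$ counts the leaves below $w$. These laws are \emph{consistent}: deleting given labels from a $Q_k$ tree leaves a tree with the corresponding smaller law \cite{A96,AJ3}.

We use the following scales and constants:
\[\lambda_s=\begin{cases}1/(1-\alpha),&\alpha<1,\\ \log s,&\alpha=1,\\ Z_\infty s^{\alpha-1},&\alpha>1,\end{cases}
\qquad \mu=\int_0^1\frac{-\log v}{(1-v)^\alpha}\,dv,\qquad x_s=\frac{\lambda_s^2}{\mu s},\]
\[\gamma=\min(1,3-2\alpha),\qquad \eta=\min(1,2-\alpha)>\tfrac12,\qquad \Phi(q)=\int_0^1\frac{1-v^q}{(1-v)^\alpha}\,dv .\]
Thus $Z_s\sim\lambda_ss^{1-\alpha}$, and $x_s$ and $x_s/\lambda_s$ are regularly varying with indices $-\gamma$ and $-\eta$. When $\alpha=1$ we have $\mu=\pi^2/6$ and $\Phi(j)=h_j$.

In Sections \ref{sec:one} and \ref{sec:merge}, $f\approx g$ means $f/g\to1$ as $s\to\infty$ and $n/s\to\infty$, and $o(\cdot)$ refers to the same regime. Positive constants $c,C$ may depend on $b$, on the number of labels and on fixed auxiliary parameters, but not on $n$ or on any species. Bounds are stated for $s\ge2$. We write $(z)_j=z(z+1)\cdots(z+j-1)$.

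\section{A single lineage}\label{sec:one}
\subsection{The chance of visiting a given species}
Let $F_1(s)=\prob(s\preceq\xi_1)$. For $b(j)=1/j$ the next lemma is a counterpart of the occupation formula $\lim_{u\to\infty}a(u,s)=6h_{s-1}/(\pi^2(s-1))$ of \cite{AJL}. A level-crossing identity like (\ref{flux}) also appears there.

\begin{lem}\label{lem:one}
$F_1(s)\le Cx_s/\lambda_s$, and $F_1(s)\approx x_s/\lambda_s$.
\end{lem}
\begin{proof}
Put $g=F_1/Z$, which vanishes above $n$. For $2\le s\le n$,
\[Z_sg(s)=n^{-1}+\sum_{j\ge1}b(j)g(s+j).\]
Since $Z$ increases, downward induction shows that $g$ is nonincreasing. A lineage starting above $r$ enters $[1,r]$ exactly once, so for $r\le n$
\begin{equation}\label{flux}
\sum_{u>r}g(u)\sum_{j=u-r}^{u-1}b(j)=1-r/n .
\end{equation}
For $r<u\le2r$ the inner sum is at least $cr^{1-\alpha}$. By monotonicity $g(2r)\le Cr^{\alpha-2}$. Hence $g(u)\le Cu^{\alpha-2}$, which is the first assertion.

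Now take any sequence with $s\to\infty$ and $n/s\to\infty$. By Helly's theorem, along a subsequence $s^{2-\alpha}g(\lceil sy\rceil)$ converges for all $y>0$ to a nonincreasing function $G(y)\le Cy^{\alpha-2}$. In (\ref{flux}), the terms with $u\ge r/\eps$ total $O(\eps)$. Those with $u-r\le\eps r$ total at most
\[Cr^{\alpha-2}\sum_{j\le2r}\min(j,\eps r)\,b(j)=O(\eps^{1/2}).\]
So we may take $r=\lfloor sx\rfloor$ and pass to the limit:
\[\int_x^\infty G(y)\int_{y-x}^yz^{-\alpha}\,dz\,dy=1\qquad(x>0).\]
In terms of the bounded function $\phi(t)=e^{(2-\alpha)t}G(e^t)$, this says
\[\int_0^\infty\phi(t+w)\kappa(w)\,dw=1\quad(t\in\mathbb R),\qquad \kappa(w)=\int_0^{e^{-w}}(1-v)^{-\alpha}\,dv .\]
The kernel $\kappa$ has integral $\mu$. Expanding $(1-v)^{-\alpha}$ shows that $\kappa$ is a nonnegative combination of decaying exponentials, so its Fourier transform has strictly positive real part.

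Wiener's theorem \cite[Ch.~9]{Rudin} says that the translates of an integrable function with nowhere vanishing Fourier transform span a dense subspace of $L^1(\mathbb R)$. Therefore $\phi=1/\mu$ almost everywhere. By monotonicity $G(y)=y^{\alpha-2}/\mu$ for all $y$. Taking $y=1$ gives $g(s)\approx s^{\alpha-2}/\mu$, as required.
\end{proof}

\subsection{The renewal equation}
After several lineages have merged they continue as one. This leads to equations of the form
\begin{equation}\label{renew}
F(s)=S(s)+\sum_{u>s}F(u)P(u,s).
\end{equation}
The natural size of the source term for $k$ lineages will be
\[e_k(s)=x_s^k/\lambda_s^2 .\]

\begin{lem}\label{lem:renew}
Let $k\ge2$. Suppose $F$ and $S$ take values in $[0,1]$, vanish above $n$ and satisfy (\ref{renew}). If $S\le Ce_k$, then $F(s)\le C'\lambda_se_k(s)$. If also $S=(\sigma+o(1))e_k$, then
\[F(s)=\Big(\frac{\sigma}{\Phi((k-1)\gamma)}+o(1)\Big)\lambda_se_k(s).\]
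\end{lem}
\begin{proof}
Define $\LL f(s)=Z_sf(s)-\sum_{j\ge1}b(j)f(s+j)$, so that $g=F/Z$ satisfies $\LL g=S$. Downward induction gives a comparison principle: if $\LL f\ge\LL f'$ on $[s_0,N]$ and $f\ge f'$ above $N$, then $f\ge f'$ on $[s_0,\infty)$.

Let $f(s)=s^{\alpha-2-q}(\log s)^r$ with $q>0$ and $r\ge0$. Write
\[\LL f(s)=\sum_{j<s}b(j)\big(f(s)-f(s+j)\big)-\sum_{j\ge s}b(j)f(s+j).\]
The differences in the first sum are $O(f(s)j/s)$. Dominated convergence shows that $\LL f(s)/(s^{1-\alpha}f(s))$ tends to
\[\int_0^1\big(1-(1+y)^{\alpha-2-q}\big)y^{-\alpha}dy-\int_1^\infty(1+y)^{\alpha-2-q}y^{-\alpha}dy .\]
The substitution $v=1/(1+y)$ turns $(1+y)^{\alpha-2}y^{-\alpha}dy$ into $(1-v)^{-\alpha}dv$. It shows that this expression vanishes at $q=0$ and equals $\Phi(q)$ in general.

Apply this to $f_k(s)=s^{\alpha-1}e_k(s)$, for which $q=(k-1)\gamma$. We get $\LL f_k\sim\Phi(q)e_k$. Comparison with $N=n$ gives $g\le Cf_k$ above some fixed $s_0$. Since $F\le1$ below $s_0$, the first assertion follows.

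For the second, put $d=g-\sigma f_k/\Phi(q)$ and $f_*(s)=s^{\alpha-2-\gamma/2}$. Given $\eps>0$, choose $s_0$ and $M$ so large that, with $N=n/M$:
\begin{itemize}
\item $|\LL d|\le\eps\LL f_k$ on $[s_0,N]$;
\item $\LL f_*\ge0$ and $f_k/f_*$ is decreasing on $[s_0,\infty)$.
\end{itemize}
Above $N$ we have $|d|\le Cf_k$. Comparison, applied to $d$ and to $-d$, gives
\[|d(s)|\le\eps f_k(s)+C\frac{f_k(N)}{f_*(N)}f_*(s)\qquad(s\ge s_0).\]
The last term is $o(f_k(s))$, because $f_k/f_*$ is regularly varying with negative index.
\end{proof}

\subsection{A bound from a fixed starting point}
\begin{lem}\label{lem:green}
For each $\eps>0$ and all $d\ge1$, $\ a(s+d,s)\le Cs^\eps\min(d,s)^{-\eta}$.
\end{lem}
\begin{proof}
We may assume that $s$ is large and that $d_*:=\min(d,s)>s^\eps$. Put $D=\lceil d_*s^{-\eps/2}\rceil$, so that $2D\le s$. Call a step \emph{short} if its length is less than $D$, and \emph{long} otherwise.

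A step of length $j$ from a state above $s$ has probability at most $b(j)/Z_s$. So the paths of short steps that end at $s$, summed over all starting points, have total weight at most
\[\rho:=\sum_{i\ge0}(Z_D/Z_s)^i=\frac{Z_s}{Z_s-Z_D}\le CD^{1-\eta}\log s .\]
For $\alpha\ge1$ the last inequality uses $Z_s-Z_D\ge Z_{2D}-Z_D\ge cD^{1-\alpha}$. For $\alpha<1$, $\rho$ is bounded.

For small enough $c$ we have
\[\sum_{j<D}b(j)(e^{cj/D}-1)\le\tfrac12(Z_{2D}-Z_D)\le\tfrac12(Z_s-Z_D).\]
Repeating the geometric sum with weights $b(j)e^{cj/D}$ shows that the chance of going from $s+d$ to $s$ by short steps alone is at most $2\rho e^{-cd/D}$. This is at most $C/s$, because $d/D\ge s^{\eps/2}/2$.

Next, the chance that a lineage lands on a given $y\ge s$ by a long step is at most $C/D$. Indeed, if $u-y\ge D$ then $P(u,y)\le CP(u,y')$ for each of the $D$ points $y'\in(y-D,y]$, and the lineage enters $[1,y]$ at most once. Decomposing at the last long step gives
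\[a(s+d,s)\le C\rho/D+C/s\le CD^{-\eta}\log s ,\]
which implies the lemma.
\end{proof}

\section{Merging of lineages and consequences}\label{sec:merge}
\subsection{Factorization}
For a cladogram $\tau$ on a set $A$ of $k$ labels, define
\begin{align*}
F_\tau(s)&=\prob(A\text{ has cladogram }\tau,\text{ and }s\preceq\xi_i\text{ for all }i\in A),\\
S_\tau(s)&=\prob(A\text{ has cladogram }\tau\text{ and crown }s).
\end{align*}
Write $F_k$ and $S_k$ for their sums over $\tau$, so that $F_k(s)=\Ex W_s^k$.

Say that $A$ \emph{arrives at} $s$ if all its members descend from a single daughter of $s$. This happens, with cladogram $\tau$, with probability $F_\tau(s)-S_\tau(s)$. The event defining $F_\tau(u)$ is independent of $p(u)$. Hence $(F_\tau,S_\tau)$ and $(F_k,S_k)$ satisfy (\ref{renew}).

A specification of the $k$ lineages down to $s$ has probability $n^{-k}\prod P(u,p(u))$, where the product is over the distinct species $u>s$ on them. Split $A$ into groups, and say that two groups \emph{meet} at $v>s$ if $v$ lies on a lineage from each. The product formula gives the following \emph{factorization rule}.
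\begin{quote}
A specification in which no two groups meet has the same probability as it would if each group were sampled from its own independent copy of the model.
\end{quote}
We call groups sampled in this second way \emph{independent}.

\begin{lem}\label{lem:upper}
For each $k\ge1$, $F_k(s)\le Cx_s^k/\lambda_s$ and $S_k(s)\le Ce_k(s)$. The chance that $k$ labels have crown $s$ with three or more blocks is at most $Ce_k(s)/\lambda_s$. For $k\ge2$, the chance that they all descend from $s$ and some $\xi_i$ equals $s$ is $o(e_k)$.
\end{lem}
\begin{proof}
For $k=1$ use Lemma \ref{lem:one} and $S_1(s)\le1/s$. If $k\ge2$ labels have crown $s$, their blocks can be collected into two groups that do not meet. By factorization,
\[S_k\le\sum_{0<i<k}\binom kiF_iF_{k-i}.\]
Induction and Lemma \ref{lem:renew} give the first two bounds. With three or more blocks we can form three groups, which gives the third. The last probability is at most $kn^{-1}F_{k-1}(s)\le C(s/n)e_k(s)/\lambda_s$.
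\end{proof}

\subsection{Premature meetings}
To turn factorization into asymptotics we need the chance that independent groups meet before reaching $s$. In this subsection $k$ is the total number of labels.

\begin{lem}\label{lem:far}
Fix $0<\delta<1$. The chance that two independent groups both descend from $s$, and meet at some $v>s+s^\delta$, is $o(e_k)$.
\end{lem}
\begin{proof}
For a group of size $j$, the chance that it descends from $s$ and that one of its lineages contains $v>s$ is at most
\[R_j(v)=j\,\Ex\big[W_v\mathbf 1_{\{s\preceq v\}}W_s^{j-1}\big].\]
Take $\omega\in(\frac12,1)$. Interpolating between the first two moments in Lemma \ref{lem:upper} gives $\Ex W_v^{1/\omega}\le Cx_v^{1/\omega}/\lambda_v$. The same lemma shows that each $L^p$ norm of $W_s$, $p<\infty$, is $O(x_s)$. Moreover $W_v$ is independent of $\{s\preceq v\}$, since the first depends on parents of species above $v$ and the second on the remaining parents. H\"older's inequality now gives
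\[R_j(v)\le C\big(a(v,s)/\lambda_v\big)^\omega x_vx_s^{j-1}.\]
The probability in the lemma is therefore at most
\[Cx_s^{k-2}\sum_{v>s+s^\delta}a(v,s)^{2\omega}\lambda_v^{-2\omega}x_v^2 .\]
Take $\omega$ so near $1$ that $2\eta\omega>1$ and $\lambda_v^{-2\omega}x_v^2$ has index below $-1$. Apply Lemma \ref{lem:green} separately for $v\le2s$ and $v>2s$. This bounds the display by
\[Cx_s^k\lambda_s^{-2\omega}s^{2\eps+\delta(1-2\eta\omega)}\le Ce_k(s)\,s^{1-\omega+2\eps+\delta(1-2\eta\omega)},\]
where we used $\lambda_s\le Cs^{1/2}$. Since $\eta>\frac12$, the exponent is negative for $\omega$ near $1$ and $\eps$ small.
\end{proof}

For $\alpha>1$, let $\chi$ be the probability that two independent renewal processes started at $0$, with step law $b(j)/Z_\infty$, have no further point in common. If $r_d$ is their renewal sequence, then $\chi=1/\sum_{d\ge0}r_d^2$. Since $Z_u\le Z_\infty$, Lemma \ref{lem:green} gives $r_d\le a(2d,d)\le Cd^{\eps-\eta}$, so $\chi>0$. This square-summability criterion is that of Hammond and Sheffield \cite{HS}; see \cite{IW} for coalescence estimates in their stationary model. For $\alpha=1$ put $\chi=1$.

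\begin{lem}\label{lem:near}
{\bf (a)} Let $\alpha\le1$. The chance that two independent groups both arrive at $s$, and meet, is $o(e_k)$.\\
{\bf (b)} Let $\alpha\ge1$. Let $\tau',\tau''$ have $k',k''$ leaves, and suppose $F_{\tau'}\approx c'x_s^{k'}/\lambda_s$ and $F_{\tau''}\approx c''x_s^{k''}/\lambda_s$. Then the chance that two independent groups arrive at $s$ with these cladograms, without meeting, is $(\chi c'c''+o(1))e_k$.
\end{lem}
\begin{proof}
Call $(s,s+s^\delta]$ the \emph{window}. By Lemma \ref{lem:far} we need only consider meetings in the window.

(a) Suppose a group of size $j$ arrives at $s$ and one of its lineages visits the window. Then the daughter of $s$ through which it arrives lies in the window. This has probability at most
\[\sum_{d\le s^\delta}F_j(s+d)\,\frac{b(d)}{Z_s}\le C(\delta+o(1))\frac{x_s^j}{\lambda_s},\]
with $C$ independent of $\delta$. Multiply by the bound of Lemma \ref{lem:upper} for the other group, and let $\delta\downarrow0$.

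(b) Here $\lambda_s\to\infty$. So by Lemma \ref{lem:upper}, both groups arrive with the required cladograms with probability $(c'c''+o(1))e_k$. For $\alpha=1$, part (a) finishes the proof.

For $\alpha>1$ take $\delta<\alpha-1$. The chance that both groups descend from $s$ and one has its crown in the window is at most $Cs^\delta e_k/\lambda_s=o(e_k)$. Outside this event, each group crosses the window as a single lineage. Decompose at the lowest meeting point $s+d$. The probability of arriving as required and meeting in the window is
\[\sum_{1\le d\le s^\delta}F_{\tau'}(s+d)F_{\tau''}(s+d)\,m_s(d)+o(e_k),\]
where $m_s(d)$ is the chance that two independent lineages from $s+d$ next coincide at $s$.

These two paths have at most $2s^\delta$ steps, and $Z_\infty/Z_u=1+O(s^{1-\alpha})$ for $u>s$. So, uniformly in $d$, $m_s(d)$ is $1+o(1)$ times the corresponding probability for the two renewal processes. Hence $\sum_dm_s(d)\to1-\chi$. The display equals $((1-\chi)c'c''+o(1))e_k$, and subtracting gives the result.
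\end{proof}

\subsection{The shape of a large clade}
We now define the limit laws $Q_k^\alpha$. For $1\le\alpha<3/2$ set
\[c_\tau=\prod_{w\in\tau}\frac1{\Phi((|w|-1)\gamma)},\qquad Q_k^\alpha(\tau)=c_\tau\Big/\sum_\sigma c_\sigma ,\]
where the sum is over cladograms on the same $k$ labels. For $\alpha=1$, (\ref{Q}) gives $c_\tau=(k-1)!\,Q_k(\tau)$, so $Q_k^1=Q_k$.

For $0\le\alpha<1$ put $\theta=1-\alpha$ and use the following recursion.
\begin{enumerate}
\item Partition the $k\ge2$ labels into at least two blocks, with probability proportional to $\prod_B\theta(|B|-1)!$.
\item Give each block $B$ an independent Beta$(|B|,\theta)$ mark and an independent cladogram with law $Q^\alpha_{|B|}$.
\item Attach these cladograms along a line, starting from the root, in decreasing order of marks.
\end{enumerate}
The nested partitions from step 1 form an Ewens fragmentation tree in the sense of \cite{MPW}. The marks resolve it into a binary tree.

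\begin{thm}\label{thm:shape}
Let $0\le\alpha<3/2$ and $k\ge2$. Conditionally on $\xi_1,\dots,\xi_k$ all descending from $s$, the law of their cladogram converges to $Q_k^\alpha$ as $s\to\infty$ and $n/s\to\infty$. For $\alpha=1$ the limit is the $\beta=-1$ law.

More precisely, if $\alpha\ge1$ and the root of $\tau$ separates $\tau'$ from $\tau''$, then
\begin{equation}\label{sharp}
S_\tau(s)\approx\chi^{k-1}c_{\tau'}c_{\tau''}\,\frac{x_s^k}{\lambda_s^2},\qquad F_\tau(s)\approx\chi^{k-1}c_\tau\,\frac{x_s^k}{\lambda_s}.
\end{equation}
If $\alpha<1$, then $F_\tau(s)\approx(\theta)_kQ_k^\alpha(\tau)\,x_s^k$.
\end{thm}
\begin{proof}
We prove the formulas for $F_\tau$ by induction on $k$. The case $k=1$ is Lemma \ref{lem:one}.

Let $\alpha\ge1$. By Lemma \ref{lem:upper}, in computing $S_\tau$ to within $o(e_k)$ we may assume that there are exactly two blocks and that no $\xi_i$ equals $s$. The event is then that the leaf sets of $\tau'$ and $\tau''$ arrive at $s$ with these cladograms and do not meet. Factorization and Lemma \ref{lem:near}(b) give the first formula in (\ref{sharp}). Lemma \ref{lem:renew} gives the second, since $c_\tau=c_{\tau'}c_{\tau''}/\Phi((k-1)\gamma)$.

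Let $\alpha<1$. A group of size $j<k$ arrives at $s$ through $u$, with cladogram $\sigma$, with probability $F_\sigma(u)P(u,s)$. Put $v=s/u$, so that $x_u=vx_s$ and $Z_u\sim u^\theta/\theta$. By induction, after division by $x_s^j$ these probabilities converge weakly to the measure
\[(\theta)_jQ_j^\alpha(\sigma)\,\theta\,v^{j-1}(1-v)^{\theta-1}dv\quad\text{on }(0,1).\]
Lemma \ref{lem:upper} supplies the domination near both endpoints. This measure is $\theta(j-1)!\,Q_j^\alpha(\sigma)$ times the Beta$(j,\theta)$ law. A larger $v$ means an earlier daughter.

Now sum over partitions into blocks. By factorization and Lemmas \ref{lem:upper} and \ref{lem:near}(a), treating the blocks as independent costs $o(x_s^k)$. The weights $\prod_B\theta(|B|-1)!$ sum to $(\theta)_k$ over all partitions. Omitting the one-block partition, we get
\[S_\tau(s)\approx\big((\theta)_k-\theta(k-1)!\big)Q_k^\alpha(\tau)\,x_s^k .\]
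Finally $\Phi(k-1)/\lambda_s=1-\theta(k-1)!/(\theta)_k$, so Lemma \ref{lem:renew} completes the induction.
\end{proof}

\subsection{The most unbalanced exponent}
The smallest test of balance is the chance $B(\alpha)$, under $Q_4^\alpha$, that four species split two and two. The Yule value is $1/3$.

\begin{cor}\label{cor:four}
$B(1)=3/11$, and $B(\alpha)>3/11$ for every other $\alpha\in[0,3/2)$. For each $k$, the law $Q_k^\alpha$ tends to the Yule law as $\alpha\uparrow3/2$.
\end{cor}
\begin{proof}
Let $\alpha\ge1$. There are $3$ balanced and $12$ unbalanced cladograms, so $B=R/(R+4)$ with $R=\Phi(2\gamma)/\Phi(\gamma)$. Substitute $z=v^\gamma$ and put $r=1/\gamma$. Then $R-1$ is the mean of the density on $(0,1)$ proportional to
\[\frac{z^{-1}-1}{z^{-r}-1}\,(1-z^r)^{1-\alpha}.\]
For $\alpha=1$ this density is uniform and $R=3/2$. For $\alpha>1$ both factors increase with $z$, so $R>3/2$.

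Let $\alpha<1$. Partitions of types $31$, $22$, $211$ and $1111$ have total weights $8\theta^2$, $3\theta^2$, $6\theta^3$ and $\theta^4$. Type $22$ gives a balanced tree. So does type $211$ when the pair has the largest mark, and by stochastic domination this has probability at least $1/3$. Hence
\[B\ge\frac{3+2\theta}{11+6\theta+\theta^2}>\frac3{11}\qquad(0<\theta\le1).\]

As $\alpha\uparrow3/2$ we have $\gamma\to0$ and $\Phi(j\gamma)/\Phi(\gamma)\to j$. The limit weights $\prod_w(|w|-1)^{-1}$ define the Yule law.
\end{proof}

At the other end of the range, $b\equiv1$ is the Yule model itself.

\section{Local limit structure of the sampled tree}\label{sec:local}
From now on $\alpha=1$, so that $x_s=6\log^2s/(\pi^2s)$. Theorem \ref{thm:shape} conditions on a rare event. The empirical studies instead take one large tree and tabulate its clades, and we now do the same. To count clades we must know the chance that no further sampled species descends from the crown, and this depends on $W_s$.

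Let $E_\tau(s)$ be the event that $\{1,\dots,k\}$ has crown $s$ and cladogram $\tau$. By (\ref{sharp}),
\begin{equation}\label{crown}
\prob(E_\tau(s))\approx h_{k-1}(k-1)!\,Q_k(\tau)\,\frac{x_s^k}{\log^2s}.
\end{equation}

\begin{lem}\label{lem:gamma}
Let $k\ge2$. Conditionally on $E_\tau(s)$, as $s\to\infty$ and $n/s\to\infty$, the variable $W_s/x_s$ converges in distribution to a Gamma variable with shape $k$ and scale $1$.
\end{lem}
\begin{proof}
The moment $\Ex[W_s^j;E_\tau(s)]$ is the chance that $E_\tau(s)$ occurs and $j$ further labels descend from $s$. The $k+j$ labels then have crown $s$. By Lemma \ref{lem:upper} we may ignore the case of three or more blocks. So, to within $o(e_{k+j})$, the moment is $\sum_\sigma S_\sigma(s)$. Here $\sigma$ ranges over cladograms on $k+j$ labels whose two root subtrees $\sigma',\sigma''$ restrict to $\tau',\tau''$.

Let $\tau'$ and $\tau''$ have $k'$ and $k''$ leaves. Suppose $i$ given new labels join $\tau'$. By consistency of the laws $Q$,
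\[\sum_{\sigma'}c_{\sigma'}=(k'+i-1)!\,Q_{k'}(\tau')=(k')_i\,c_{\tau'},\]
and likewise for $\tau''$. Thus (\ref{sharp}) gives
\[\Ex\big[(W_s/x_s)^j\mid E_\tau(s)\big]\to\sum_{i=0}^j\binom ji(k')_i(k'')_{j-i}=(k)_j .\]
These are the Gamma moments, and they determine the law.
\end{proof}

Choose $m$ of the $n$ species uniformly without replacement. Each of the $m-1$ branchpoints of their cladogram has a clade below it, and lies on the line of some species, whose number we call its \emph{date}. A \emph{shape} is an unlabelled cladogram. We also write $Q_k$ for the law on shapes induced by (\ref{Q}).

\begin{thm}\label{thm:local}
Suppose $b(j)\sim1/j$, $m\to\infty$ and $m\log^2m=o(n)$. Put $t=6\pi^{-2}m\log^2m$. Fix a shape $\sigma$ with $k\ge2$ leaves, and $0\le y_1<y_2\le\infty$. Let $N$ be the number of branchpoints with date in $(y_1t,y_2t]$ whose clade has shape $\sigma$. Then
\begin{equation}\label{main}
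\frac Nm\ \longrightarrow\ \frac6{\pi^2}\,\frac{h_{k-1}}k\,Q_k(\sigma)\int_{y_1}^{y_2}\frac{dy}{(1+y)^k}\qquad\text{in probability}.
\end{equation}
In particular, the number of $k$-species clades is $m\big(\frac{6h_{k-1}}{\pi^2k(k-1)}+o(1)\big)$ in probability, and the empirical distribution of their shapes converges in probability to the $\beta=-1$ law $Q_k$.
\end{thm}

For comparison, \cite[Theorem 1.1]{AJL} shows that the mean number of $k$-leaf clades per leaf in the critical beta-splitting tree tends to this same constant. Those clades have law $Q_k$ by construction.

\begin{proof}
First take $0<y_1<y_2<\infty$ and use the sample $\xi_1,\dots,\xi_m$, drawn with replacement. Call a species $s\in(y_1t,y_2t]$ \emph{counted} if the set of all labels descending from $s$ has crown $s$ and shape $\sigma$. Let $N'$ be the number of counted species.

\emph{The mean.} Suppose $s/t\to y\in[y_1,y_2]$. Then $n/s\to\infty$, $\log s\sim\log m$ and $mx_s\to1/y$. Summing over cladograms $\tau$ of shape $\sigma$,
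\[\prob(s\text{ is counted})=\binom mk\sum_\tau\Ex\big[(1-W_s)^{m-k};E_\tau(s)\big].\]
By Lemma \ref{lem:gamma}, the conditional mean of $(1-W_s)^{m-k}$ given $E_\tau(s)$ tends to $(1+1/y)^{-k}$. With (\ref{crown}) this gives
\[\prob(s\text{ is counted})\sim\frac{h_{k-1}}k\,\frac{Q_k(\sigma)}{(1+y)^k\log^2m}.\]
This holds along every such sequence, hence uniformly in $s$. Summing over $s$ shows that $\Ex N'/m$ converges to the right side of (\ref{main}).

\emph{Concentration.} Put $T=m^3$. By Lemma \ref{lem:upper}, the chance that two of the $m$ lineages share a species above $T$ is at most
\[m^2\sum_{s>T}S_2(s)\le Cm^2\,\frac{\log^2T}T\to0 .\]
Modify the model so that, above $T$, each label follows its own private copy of the species and their parents. Break ties in birth order by label. Configurations with no sharing above $T$ have the same probability in both models. So $N'$ can be coupled with its modified version $N''$ to agree with probability tending to $1$. Both are at most $m$, so $\Ex N''=\Ex N'+o(m)$.

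The count $N''$ is a function of independent variables: the $m$ private paths, each run from $\xi_i$ until it enters $[1,T]$, and the parents $p(u)$ for $u\le T$. Resampling one variable moves one subtree from one attachment point to another. Only species on the lineages of these two points can change status. Any one lineage contains at most one counted species. Indeed, two species on it with $k$ sampled descendants each have the same set of labels below them, and that set has only one crown. So $N''$ changes by at most $2$.

Resampling $p(u)$ has no effect unless $u$ lies on a sampled lineage, which has probability at most $mF_1(u)$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance by half the sum of the mean squared changes under resampling. Hence
\[\mathrm{var}\,N''\le2m+2m\sum_{2\le u\le T}F_1(u)\le Cm\log^2m=o(m^2).\]
So $N'/m$ converges in probability to the right side of (\ref{main}).

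\emph{Conclusion.} Replace each repeated $\xi_i$ by a fresh uniformly chosen species. This produces a sample without replacement. The mean number of replacements is at most $m^2/n=o(m)$, and each changes $N'$ by at most $2$. So the same limit holds for the new sample.

Each counted species is the date of a branchpoint counted by $N$, so $N\ge N'$. This proves the lower bound in (\ref{main}), and by monotonicity it extends to $y_1=0$ and $y_2=\infty$. The limit measure on pairs (shape, date) has total mass
\[\frac6{\pi^2}\sum_{k\ge2}\frac{h_{k-1}}{k(k-1)}=\frac6{\pi^2}\sum_{l\ge1}\frac1l\sum_{k>l}\frac1{k(k-1)}=\frac6{\pi^2}\sum_{l\ge1}\frac1{l^2}=1 .\]
There are exactly $m-1$ branchpoints. So the lower bounds for all other shapes and date ranges give the matching upper bound.
\end{proof}

\section{Depth of the complete tree}
The \emph{depth} of a species is the number of branchpoints on the path from the root to its tip, in the phylogeny of all $n$ species. Let $\bar d_n$ be the average depth. The order $\log^2n$ was predicted in \cite{KS}. The drift calculation below parallels those for the hop-height in the tree (\ref{q}), where the constant is $3/\pi^2$ \cite{A96,APit}.

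\begin{thm}\label{thm:depth}
If $b(j)\sim1/j$, then $\bar d_n/\log^2n\to9/(2\pi^2)$ in $L^1$. The same holds for the depth of a uniform random species.
\end{thm}
\begin{proof}
By Jensen's inequality it is enough to treat $\xi_1$. Let $\xi_1=X_0>X_1>\dots>X_H=1$ be its lineage. Let $Y_i$ be the number of daughters of $X_i$ born no later than $X_{i-1}$. The depth of $\xi_1$ is $\sum_{i\le H}Y_i$ plus its own number of daughters, and the latter has mean less than $1$.

Use the filtration generated at step $i$ by $\xi_1$ and the parents of all species above $X_i$. Given the past, with $X_{i-1}=v$, and given $X_i=s$, the variable $Y_i-1$ is a sum of independent indicators with total mean
\[M(v,s)=\sum_{s<u<v}P(u,s).\]
For $s\ge v/2$ we have $M(v,s)=(1+o(1))Z_{v-s}/Z_v$ as $v\to\infty$, and
\[\sum_{j\le v/2}b(j)Z_j/Z_v^2\to\tfrac12 .\]
The event $s<v/2$ has probability $O(1/\log v)$, and on it
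\[M(v,s)\le\sum_{j<v}b(j)/Z_{j+1}=O(\log\log v).\]
So, given the past, $Y_i$ has bounded second moment, and its mean tends to $3/2$ as $v\to\infty$.

Put $\Delta_i=\log^2X_{i-1}-\log^2X_i$. The sum $\sum_sb(v-s)\log(v/s)$ tends to $\mu=\pi^2/6$, and $\sum_sb(v-s)\log^2(v/s)$ is bounded. Hence, given the past, $\Delta_i$ has second moment $O(\log v)$, and its mean tends to $2\mu$. This mean is positive for each $v\ge2$, so it is bounded away from $0$. Since $\sum_i\Delta_i=\log^2\xi_1$, it follows that $\Ex H\le C\log^2n$.

Now let $U_i=Y_i-3\Delta_i/(4\mu)$. Its conditional mean is a bounded function of $X_{i-1}$ that vanishes at infinity. The lineage visits each state at most once, so the sum of these means is $o(\log^2n)$ in $L^1$. The martingale part of $\sum_iU_i$ has variance $O(\log^3n)$. Therefore
\[\sum_iY_i=\frac3{4\mu}\log^2\xi_1+o(\log^2n)\quad\text{in }L^1 .\]
Finally $\log^2\xi_1/\log^2n\to1$ in $L^1$, and $3/(4\mu)=9/(2\pi^2)$.
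\end{proof}

The constant is about $0.456$. In the simulations of \cite{KS}, the ratio falls from $0.85$ to $0.48$ as $n$ ranges over five orders of magnitude.

\section{Final remarks}\label{sec:final}

{\bf 1.} The sample in Theorem \ref{thm:local} can be read as the species included in a study, or as the survivors of an indiscriminate mass extinction. It can also represent higher taxa. Suppose, as in the scheme of \cite{AP,AKP}, that each new species independently founds a higher taxon with probability $\eps_n$. If $n\eps_n\to\infty$ and $\eps_n\log^2n\to0$, the theorem applies to the tree on \emph{all} the founders.

{\bf 2.} We expect that sparseness cannot be dropped. For $m=n$, a Poisson heuristic gives $e^{-1}(1-e^{-1})\approx0.23$ two-species clades per species, against $3/\pi^2\approx0.30$ in Theorem \ref{thm:local}. We have not analysed the crossover, which should occur when $m$ has order $n/\log^2n$.

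{\bf 3.} Our results are limits for fixed clade size $k$, and we prove no rates. Several of the error terms decay only logarithmically when $\alpha=1$.

{\bf 4.} Depth and large-scale shape respond differently to the exponent. The simulations in \cite{KS} show depth continuing to increase as $\alpha$ passes $1$. By Corollary \ref{cor:four}, large clades nevertheless become more balanced again. On four species, the value that fits real data is the extreme value of the whole family.

{\bf 5.} The proofs rely on the independence of the parents. This fails if species go extinct as the tree grows, or if speciation resets the age of the parent, a variant also considered in \cite{KS}. We leave both cases open, together with the range $\alpha\ge3/2$.

\end{document}
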